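\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\Aut}{\mathrm{Aut}}
\begin{document}

\title{An elementary classification of the Riemann surfaces of genus $g$ with $4g$ automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove, without machine computation, the theorem of Bujalance, Costa and
Izquierdo on Riemann surfaces of genus $g\geq2$ with exactly $4g$ automorphisms.
For $g\neq3,6,12,15,30$ all such surfaces lie in one dihedral family
$\mathcal{F}_g$. This family is a sphere with three punctures (four if $g=2,3,5$),
and the closure of its real locus in the Deligne--Mumford compactification is a
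Jordan curve.
\end{abstract}

\section{Introduction}

The number of automorphisms of a compact Riemann surface seldom determines the
group, let alone the surface. Bujalance, Costa and Izquierdo \cite{BCI} found that
the number $4g$, where $g\geq2$ is the genus, comes close to doing both. Apart from
exceptional families in genera $3,6,15$ and finitely many surfaces in genera
$3,6,12,30$, a surface with exactly $4g$ automorphisms has dihedral group $D_{2g}$,
acting with signature $(2,2,2,2g)$. They also described the resulting family
$\mathcal{F}_g$, its real locus, and the closure of that locus. We give a new proof
of these results (Theorems \ref{main}, \ref{family} and \ref{real}).

The difficulty lies in the actions with three periods. Besides three infinite
series, the Riemann--Hurwitz formula has sporadic solutions in genera up to $861$,
and in \cite{BCI} these are settled with MAGMA. We use instead that the same formula
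makes every Sylow subgroup of odd order cyclic. The subgroups of odd prime order are
then so restricted that, unless one of them is normal, the group is a double cover of
the rotation group of a regular polyhedron. A ten-line table of numerical solutions
remains, but the argument needs only textbook group theory and no list of groups.

The rest of the proof is also shorter. The infinite series and the signature
$(2,2,2,2g)$ are handled by one lemma, which yields the equation
$w^2=u(u^{2g}-2tu^g+1)$. The group, the punctures and the real locus are read off
from this equation. So we need neither inclusions between Fuchsian groups, nor NEC
groups, nor Teichm\"uller spaces. The topological types of the real forms, which
\cite{BCI} also computes, are not needed and are not treated here.

Our first step, the Riemann--Hurwitz analysis, is that of \cite{BCI}; see also
Kulkarni \cite{K}. The actions with three periods are studied further in \cite{BCCI},
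whose text we have not consulted, and we claim no novelty for the list of exceptions.
Deducing cyclic Sylow subgroups from the Euler characteristic is a known device for
regular maps; see Conder, \v{S}ir\'a\v{n} and Tucker \cite{CST}. It is usually followed
by the classification theorems of Zassenhaus, Suzuki and Wong. We replace those by
two counts of a classical kind: one of involutions in a doubly transitive group, and
one modelled on the enumeration of the finite rotation groups. The equation and its
automorphisms are known. Reyes-Carocca \cite{R} derives them from the results of
\cite{BCI} for prime $g\geq5$, and real hyperelliptic equations are treated in
\cite{BCGG}.

One statement of \cite{BCI} needs a small correction. For $g=2,3,5$ the equation gives
a second surface with more than $4g$ automorphisms, besides Wiman's curve, so that
$\mathcal{F}_g$ has a fourth puncture.

\section{Preliminaries}

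\subsection{Group actions and signatures}

Let a group $G$ of order $N$ act on a compact Riemann surface $X$ of genus $g\geq2$.
If $X/G$ has genus $h$ and the branch values have orders (\textit{periods})
$m_1,\dots,m_r$, then
\begin{equation}\label{RH}
2g-2=N\Big(2h-2+\sum_{i=1}^r\big(1-\tfrac1{m_i}\big)\Big).
\end{equation}
When $h=0$ we call $(m_1,\dots,m_r)$ the \textit{signature}. By Riemann's existence
theorem, actions with signature $(a,b,c)$ correspond to generators $x,y,z$ of $G$, of
orders $a,b,c$, with $xyz=1$. Any two of these generate $G$, the non-trivial point
stabilizers are the conjugates of $\langle x\rangle,\langle y\rangle,\langle z\rangle$,
and the isomorphism class of $(G;x,y,z)$ determines $X$. We write $D_m$ for the
dihedral group of order $2m$.

\subsection{Finite groups}

Besides Sylow's theorems we use the following standard facts (see \cite{H}).

\begin{enumerate}
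\item[(G1)] If $P$ is an abelian Sylow subgroup of $G$, the transfer is a homomorphism
$G\to P$ which sends each $v\in P\cap Z(G)$ to $v^{[G:P]}$.

\item[(G2)] A group whose order has at most two prime divisors is soluble. The Fitting
subgroup of a soluble group contains its own centralizer.

\item[(G3)] A $2$-group with a cyclic subgroup of index at most $2$ and a non-trivial
automorphism of odd order is $C_2\times C_2$ or the quaternion group of order $8$;
their automorphism groups are $S_3$ and $S_4$. A non-cyclic $2$-group with only one
involution is generalized quaternion, so its centre has order $2$.

\item[(G4)] A finite sharply $2$-transitive group has an elementary abelian regular
normal subgroup.
\end{enumerate}

\subsection{Hyperelliptic surfaces and their limits}

Two hyperelliptic surfaces are isomorphic if and only if their branch sets are
M\"obius equivalent. The automorphism group is a central extension, by the
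hyperelliptic involution, of the group of M\"obius maps preserving the branch set. A
finite M\"obius group is conjugate to a rotation group: cyclic, dihedral, $A_4$, $S_4$
or $A_5$.

The Deligne--Mumford compactification $\widehat{\mathcal{M}}_g$ of the moduli space
$\mathcal{M}_g$ is a projective variety whose points are the stable curves. Suppose
that a sphere with $2g+2$ marked points degenerates to two spheres joined at a node,
each carrying $g+1$ distinct marked points away from the node. Then the hyperelliptic
covers tend to the double cover of the two spheres branched at the marked points, and
also at the node if $g+1$ is odd \cite[Section 3.G]{HM}.

\section{Surfaces of genus $g$ with a group of order $4g$}

Throughout this section $G$ is a group of order $N=4g$ acting on a surface $X$ of
genus $g\geq2$. It need not be the full automorphism group.

\begin{lemma}\label{signatures}
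The quotient $X/G$ is a sphere, and the signature is one of the following:
\begin{enumerate}
\item $(2,2,2,2g)$, $(4,4,2g)$, $(3,6,2g)$ or $(2,4g,4g)$;
\item $(2,2,3,3)$, $(2,2,3,4)$ or $(2,2,3,5)$, with $g=3,6,15$ respectively;
\item $(3,4,12)$, with $g=3$;
\item a triple $(a,b,c)$ from Table \ref{table}.
\end{enumerate}
\end{lemma}

\begin{table}[ht]
\centering\small
$\begin{array}{c|c|l|l|l}
(a,b)&n=N/c&\text{I}&\text{II}&\text{III}\\ \hline
(3,7)&84/(42-c)&&21_{84},\,28_{168},\,35_{420},\,36_{504},\,39_{1092},\,41_{3444}&40_{1680}\\
(3,8)&48/(24-c)&8_{24},\,12_{48},\,16_{96},\,18_{144}&20_{240},\,21_{336},\,22_{528},\,23_{1104}&\\
(3,9)&36/(18-c)&9_{36},\,12_{72},\,16_{288}&15_{180},\,17_{612}&\\
(3,10)&30/(15-c)&&10_{60},\,12_{120}&14_{420}\\
(3,11)&132/(66-5c)&&11_{132},\,12_{264}&13_{1716}\\
(4,5)&40/(20-c)&10_{40},\,16_{160}&12_{60},\,15_{120},\,18_{360},\,19_{760}&\\
(4,6)&24/(12-c)&6_{24},\,8_{48},\,9_{72}&10_{120},\,11_{264}&\\
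(4,7)&56/(28-3c)&7_{56},\,8_{112}&&9_{504}\\
(5,5)&20/(10-c)&5_{20},\,8_{80}&9_{180}&\\
(5,6)&30/(15-2c)&&6_{60}&
\end{array}$
\caption{The entries are $c_N$. Columns I, II, III are the three cases of
Proposition \ref{nonnormal}.}\label{table}
\end{table}

\begin{proof}
The bracket in (\ref{RH}) equals $\frac12-\frac1{2g}$, which lies strictly between $0$
and $\frac12$. Hence $h=0$ and $r=3$ or $4$. If $r=4$ then
$\sum1/m_i=\frac32+\frac1{2g}$. So two periods equal $2$, and the other two are
$(2,2g)$, $(3,3)$, $(3,4)$ or $(3,5)$.

If $r=3$, with periods $a\leq b\leq c$, then
\begin{equation}\label{key}
\frac Na+\frac Nb+\frac Nc=\frac N2+2 .
\end{equation}
Put $n=N/c$ and $\delta=\frac12-\frac1a-\frac1b$, so that $\delta=(n-2)/N$. As $4\mid N$,
the value $n=1$ gives $(2,4g,4g)$ and $(3,4,12)$. The value $n=2$ gives $(3,6,2g)$ and
$(4,4,2g)$. If $n\geq3$ then $0<\delta<1/c\leq1/b$, which leaves the ten pairs $(a,b)$
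of the table. For each pair we list the $c\geq b$ such that $n=2/(1-c\delta)$ is a
positive integer and $4\mid nc$.
\end{proof}

For $t\neq\pm1$ let $X_t$ be the hyperelliptic surface of genus $g$ given by
\[
w^2=u(u^{2g}-2tu^g+1).
\]
With $\zeta=e^{\pi i/g}$, it has the automorphisms
\begin{equation}\label{dihedral}
\rho(u,w)=(\zeta^2u,\zeta w),\qquad \sigma(u,w)=(1/u,\,w/u^{g+1}).
\end{equation}
Here $\rho$ has order $2g$, $\sigma^2=1$ and $\sigma\rho\sigma=\rho^{-1}$, so they
generate $D_{2g}$. The quotient map is $(u^g+u^{-g})/2$. It is branched over
$1,-1,t,\infty$ with periods $2,2,2,2g$.

\begin{lemma}\label{series}
In case 1 of Lemma \ref{signatures}, $X$ is isomorphic to some $X_t$.
\end{lemma}

\begin{proof}
A stabilizer belonging to the last period contains a cyclic group $C$ of order $2g$.
The double cover $X/C\to X/G$ is branched over the values whose stabilizers are not
contained in $C$. These values have even periods, and their number is even and
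positive. This excludes $(3,6,2g)$. In the other three signatures they are,
respectively, two values of period $2$, the two of period $4$, and the two of period
$4g$. Each time $C$ acts with signature $(2,2,2g,2g)$.

The involution of $C$ therefore fixes $g+g+1+1$ points, so it is hyperelliptic. On the
quotient sphere $C$ induces a rotation group of order $g$ fixing two branch points,
which we place at $0$ and $\infty$. The others form two orbits $u^g=\alpha$ and
$u^g=\beta$, and rescaling $u$ makes $\alpha\beta=1$.
\end{proof}

In the next three statements the signature is taken from Table \ref{table}. For an odd
prime $p\mid N$, let $P$ be a Sylow $p$-subgroup, $q$ its order, and $Q=Q_p$ a subgroup
of $P$ of order $p$. Let $M_p$ be the normalizer of $Q$ and $k_p=[G:M_p]$.

\begin{lemma}\label{sylow}
A Sylow $2$-subgroup of $G$ has a cyclic subgroup of index at most $2$. For odd $p$ the
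group $P$ is cyclic, so all subgroups of order $p$ are conjugate. Moreover $P$ acts
freely on the conjugates of $Q$ other than $Q$, and
\[
k_p\equiv1\pmod q,\qquad k_p\mid N/m\quad\text{for each period $m$ divisible by $p$.}
\]
\end{lemma}

\begin{proof}
The right side of (\ref{key}) is prime to $p$, hence so is the index of one of the three
cyclic stabilizers. If $8\mid N$, one of the indices is likewise not divisible by $4$;
otherwise a Sylow $2$-subgroup has order $4$. If a non-trivial subgroup of $P$
normalizes a conjugate $Q'$ of $Q$, then $QQ'$ is a $p$-group. It is cyclic, so $Q'=Q$.
Finally, a stabilizer of order $m$ centralizes a conjugate of $Q$.
\end{proof}

\begin{proposition}\label{normal}
If some $Q_p$ is normal in $G$, the signature is $(3,8,8)$, $(4,6,6)$, $(4,6,8)$ or
$(4,6,10)$. In the second case $Q_p$ is central, and in the last two $x$ inverts it.
\end{proposition}

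\begin{proof}
Now $Q$ is the only subgroup of order $p$. If $p$ is a period, one of $x,y,z$ generates
$Q$ and each of the other two generates $G/Q$. Then $N\mid ab$, or else $p=c$ and
$N\mid ac$. In the table this happens only for $(3,8,8)$.

Suppose that $p$ is not a period. Then $p\nmid a$, and $p\mid b$ only if
$b=2p\in\{6,10\}$. The group $G/C_G(Q)$ is cyclic, of order $e$ dividing $p-1$.

\textbf{Case 1: $e=1$.} By (G1) the transfer is injective on $Q$, hence on $P$. So $G$ has
a cyclic quotient of order $q$. As any two of $x,y,z$ generate $G$, the prime power $q$
divides two periods, namely $b$ and $c$. This leaves $(4,6,6)$, $(3,10,10)$ and
$(5,6,6)$. In the last two, $G/Q$ is generated by two involutions whose product has
order $a$, so $N\leq2ap=30$, whereas $N=60$.

\textbf{Case 2: $e>1$.} An element of order divisible by $p$ centralizes $Q$. So $p$
divides only one period, each of the other two generators generates $G/C_G(Q)$, and $e$
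divides both their orders. If $p\mid b$, then $e$, $a$ and $c$ are even, which gives
$(4,6,8)$ or $(4,6,10)$ with $p=3$. If $p\mid c$, then $e\mid\gcd(a,b)$, so $(a,b)$ is
$(3,9)$, $(5,5)$ or $(4,6)$. In these rows $p\neq c$ forces $p\leq5$. Hence $e$ is even,
and we get $(4,6,10)$ with $p=5$. In all these cases $e=2$.
\end{proof}

\begin{proposition}\label{nonnormal}
If no $Q_p$ is normal in $G$, the signature is $(4,6,6)$, $(4,6,8)$ or $(4,6,10)$, and $G$
has a central subgroup $Z$ of order $2$ with $G/Z\cong A_4$, $S_4$ or $A_5$ respectively.
\end{proposition}

\begin{proof}
\textbf{Case I.} In this column $N$ has just one odd prime divisor. The Fitting subgroup
$F$ is a $2$-group, since otherwise it would have $Q$ as a characteristic subgroup. By
(G2), $G/Z(F)$ embeds in $\Aut(F)$. By Lemma \ref{sylow} and (G3), $F$ is $C_2\times C_2$
or quaternion of order $8$. In the first case $N=24$ and $G\cong S_4$, which has no
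element of order $c$. In the second, $Z=Z(F)$ has order $2$ and $G/Z\leq S_4$. So either
$N=24$, $G/Z\cong A_4$ and $c\leq6$, or $N=48$, $G/Z\cong S_4$ and $c\leq8$. The signature
is $(4,6,6)$ or $(4,6,8)$.

\textbf{Case II.} Let $q$ be the largest odd prime power dividing $N$, and $m$ the largest
period divisible by $q$. Every entry of this column satisfies
\[
q\geq5,\qquad N/m\text{ is even},\qquad N/m\leq2q+2 .
\]
Let $H\supseteq P$ be a stabilizer of order $m$. Since $k_p>1$, Lemma \ref{sylow} gives
$k_p=q+1$ and $[M_p:H]\leq2$. It also shows that $G$ is $2$-transitive on the $q+1$
conjugates of $Q$. Let $Z$ be the kernel of this action and $\overline G=G/Z$. The image
$\overline H$ of $H$ is abelian and transitive on $q$ points, so it is regular on them,
and cyclic of order $q$. Thus a two-point stabilizer in $\overline G$ has order at most
$2$. If it were trivial, (G4) would give an elementary abelian group of even order
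$q+1>4$, contrary to Lemma \ref{sylow}. So it has order $2$. It follows that
$[M_p:HZ]=2$, whence $Z\leq H$.

Each pair of points is therefore fixed pointwise by exactly one involution of
$\overline G$. An involution fixing $Q$ and another point acts on the $q$ points other
than $Q$ as it acts on $\overline H$ by conjugation. This action is inversion, the only
automorphism of order $2$. So there are as many of these involutions as there are pairs,
and each of them interchanges $(q-1)/2$ pairs. But any pair is interchanged by only two
elements of $\overline G$. Hence $(q-1)/2\leq2$, that is, $q=5$.

Now $\overline G$ has order $60$ and six Sylow $5$-subgroups, so it is $A_5$. As $A_5$ is
perfect, the cyclic group $Z$ is central. We have $60\mid N$ and $c\leq5|Z|=N/12$, which
with $q=5$ leaves $(4,6,10)$ and $(3,8,20)$. In the latter case $|Z|=4$ and $y^2$
generates $Z$. The involutions of $A_5$ are conjugate, so all their lifts have order $8$.
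A Sylow $2$-subgroup of $G$ is then non-cyclic, with one involution and a centre of order
at least $4$. This contradicts (G3).

\textbf{Case III.} We show that $G$ would have more than $N$ elements. For two primes
$\ell$ and $p$, Lemma \ref{sylow} allows only the following orders of normalizers.
\[
\begin{array}{c|cl|cl}
&\ell&|M_\ell|&p&|M_p|\\ \hline
(3,7,40)&5&80,\ 280&7&14,\ 112,\ 210\\
(3,10,14)&7&28&5&20,\ 70\\
(3,11,13)&13&26&11&22,\ 143\\
(4,7,9)&3&18&7&14,\ 63
\end{array}
\]
The value $280$ is impossible: $y$, of order $7$, would normalize all six conjugates of
$Q_5$, and the one in $\langle z\rangle$ would be normal. The last value of $|M_p|$ in each
row is also impossible. Indeed $[M_p:C_G(Q_p)]$ divides $p-1$, so $Q_p$ would commute with
a conjugate of $Q_\ell$, whereas $p\nmid|M_\ell|$.

Each remaining value has only one odd prime divisor. Hence no element of $G$ has order
divisible by two odd primes. Also $[M_r:C_G(Q_r)]\leq2$ for every odd prime $r\mid N$,
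because this index divides both $r-1$ and $|M_r|/m$, where $m$ is the period divisible by
$r$.

In each coset of $Q_r$ in $C_G(Q_r)$, at least $r-1$ elements have order divisible by $r$.
Such an element centralizes only one subgroup of order $r$, as the Sylow $r$-subgroups are
cyclic. Summing over the conjugates of $Q_r$, the proportion of elements of $G$ with order
divisible by $r$ is at least $(r-1)/(2r)$. In the first three rows $N$ has three odd prime
divisors, and these proportions add up to at least
\[
\tfrac13+\tfrac25+\tfrac37>1 .
\]
In the last row $4$ divides neither $|M_3|$ nor $|M_7|$. So the centralizer of $x$, and with
it the normalizer of $\langle x\rangle$, is a $2$-group, of order at most $8$. This gives at
least $N/4$ elements of order $4$, and $\frac14+\frac13+\frac37>1$.
\end{proof}

Call $X$ \textit{exceptional} if it has a group of order $4g$ acting with signature
$(3,4,12)$, $(3,8,8)$, $(4,6,6)$, $(4,6,8)$ or $(4,6,10)$. The genera are $3,6,6,12,30$.
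There are finitely many such surfaces, since each is determined by a triple in a group of
order at most $120$.

\begin{theorem}\label{main}
Let $X$ be a Riemann surface of genus $g\geq2$ with exactly $4g$ automorphisms. Then one of
the following holds:
\begin{enumerate}
\item $X\cong X_t$ for some $t$, and $\Aut(X)\cong D_{2g}$ acts with signature $(2,2,2,2g)$;
\item $g=3,6$ or $15$, and the signature is $(2,2,3,3)$, $(2,2,3,4)$ or $(2,2,3,5)$
respectively;
\item $X$ is one of the finitely many exceptional surfaces, of genus $3,6,12$ or $30$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Lemma \ref{signatures} to $G=\Aut(X)$. In its cases 3 and 4 the surface is exceptional,
by Propositions \ref{normal} and \ref{nonnormal}. In its case 1 we have $X\cong X_t$ by Lemma
\ref{series}. The group (\ref{dihedral}) has order $4g$, so it is all of $\Aut(X)$.
\end{proof}

\begin{remark}
The actions (\ref{dihedral}) vary continuously over the connected set
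$\mathbb{C}\smallsetminus\{\pm1\}$, so they are all topologically equivalent. The signatures
$(2,2,3,k)$, $k=3,4,5$, are realized by one-parameter families of actions of $A_4,S_4,A_5$:
in a generating triple of type $(2,3,k)$, write the involution as a product of two
involutions.
\end{remark}

Although Theorem \ref{main} does not need it, we can also recover the count of exceptional
surfaces stated in \cite{BCI}.

\begin{proposition}
There is one exceptional surface of genus $3$, and there are one or two in each of the genera
$6$, $12$ and $30$.
\end{proposition}

\begin{proof}
For $(3,4,12)$ we have $G=\langle z\rangle$, and $z$ determines $x$ and $y$.

The double covers of the sphere branched at the vertices, edge midpoints and face centres of
a tetrahedron, an octahedron and an icosahedron are exceptional, of genera $6,12,30$. They are
the only surfaces arising in Proposition \ref{nonnormal}. Indeed, the images of $x,y,z$ in
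$G/Z$ have orders $2,3,c/2$. (In $S_4$ the elements of order $4$ are conjugate to the image of
$z$, so their lifts have order $8$.) Thus $X/Z$ is a sphere, and $X\to X/Z$ is branched over
the three short orbits of $G/Z$. It remains to show that Proposition \ref{normal} allows at
most one surface in each genus.

\textbf{Genus 6.} Here $X/Q$ is a sphere, on which $G/Q$ acts as $C_8$ or $D_4$. We may take
the branch values of $X\to X/Q$ to be the eighth roots of unity. The rotation $u\mapsto iu$
lifts to an element centralizing $Q$: it is a square in the first case, and $Q$ is central in
the second. So $X$ is $w^3=(u^4-1)(u^4+1)^j$ with $j\in\{1,2\}$, and $j=2$ because $\infty$ is
not a branch value.

\textbf{Genus 12.} Write $G=Q\rtimes T$ with $z\in T$ and $|T|=16$, and write $y=vs$ with
$v\in Q$, $s\in T$. Then $v$ generates $Q$, $s$ is an involution commuting with $v$, and $z$
inverts $v$. The subgroup $\langle z\rangle$ has index $2$ in $T=\langle s,z\rangle$, and $sz$
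has order $4$, so $(sz)^2=z^4$. These relations determine $(G;x,y,z)$.

\textbf{Genus 30.} If $Q_3$ is normal then so is $Q_5$, since a group of order $40$ has a
normal Sylow $5$-subgroup and a group of order $15$ is cyclic. Suppose that only $Q_5$ is
normal. It centralizes the conjugates of $Q_3$, so $k_3=4$. On these four conjugates $y$ acts
as a $3$-cycle, and $Q_5$ and $y^3$ act trivially. So $G$ acts as $A_4$, which cannot be
generated by the images of $x$ and $z$, both $2$-elements. Hence $Q_3$ and $Q_5$ are both
normal, and
\[
x^4=y^6=z^{10}=xyz=1,\qquad xy^2x^{-1}=y^{-2},\qquad xz^2x^{-1}=z^{-2}.
\]
In the group with this presentation $\langle y^2\rangle$ and $\langle z^2\rangle$ are normal,
and the quotient by their product has order at most $8$. Its order is thus at most $120$, so
it is $G$.
\end{proof}

\section{The family $\mathcal{F}_g$ in the moduli space}

Let $\mathcal{F}_g\subset\mathcal{M}_g$ be the set of surfaces in case 1 of Theorem
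\ref{main}. Put $\lambda=t^2$, and
\[
\lambda_2=\tfrac{25}{9},\qquad\lambda_3=-\tfrac{49}{32},\qquad\lambda_5=-\tfrac{121}{4}.
\]

\begin{theorem}\label{family}
We have $X_t\cong X_{t'}$ if and only if $t'=\pm t$. The parameter $\lambda$ identifies
$\mathcal{F}_g$ with $\widehat{\mathbb{C}}\smallsetminus\{0,1,\infty\}$ if $g\neq2,3,5$, and
with $\widehat{\mathbb{C}}\smallsetminus\{0,1,\infty,\lambda_g\}$ if $g=2,3,5$.
\end{theorem}

\begin{proof}
Let $B_t$ be the branch set of $X_t$, and $R_t$ the group of M\"obius maps preserving it. The
group (\ref{dihedral}) induces a subgroup $D_g\leq R_t$ with two orbits on $B_t$: the pair
$\{0,\infty\}$ and the other $2g$ points. So either $R_t$ has the same two orbits, or it is
transitive.

If some M\"obius map takes $B_t$ to $B_{t'}$, then one does so preserving $\{0,\infty\}$. This
is automatic in the intransitive case. In the transitive case we can make the map fix $0$. It
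then fixes $\infty$, the second fixed point of the cyclic stabilizer of $0$ in both $R_t$ and
$R_{t'}$. Now $u\mapsto\gamma u^{\pm1}$ takes $B_t$ to $B_{t'}$ exactly when $\gamma^{2g}=1$
and $t'=\gamma^gt$. This proves the first assertion. It also shows that $R_0\neq D_g$, and
that $R_t=D_g$ when $t\neq0$ and $R_t$ is intransitive.

If $R_t$ is transitive, $B_t$ is an orbit of $2g+2$ points whose stabilizers have order
divisible by $g$. For the rotation groups, the non-free orbits with at least six points have
the following sizes and stabilizer orders:
\[
(m,2),\quad(6,4),\quad(8,3),\quad(12,5),\quad(20,3).
\]
So $B_t$ is the vertex set of a regular octahedron or hexagon ($g=2$), a cube ($g=3$) or an
icosahedron ($g=5$). All four occur. With two opposite vertices at $0$ and $\infty$, the other
vertices are the roots of
\[
u^4+1,\qquad u^4-\tfrac{10}3u^2+1,\qquad u^6+\tfrac{7}{\sqrt8}u^3-1,\qquad u^{10}+11u^5-1 .
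\]
Rescaling $u^{2g}+Au^g+B$ gives $\lambda=A^2/(4B)$, that is, $0,\lambda_2,\lambda_3,\lambda_5$.
Finally, $X_t\in\mathcal{F}_g$ exactly when $R_t=D_g$.
\end{proof}

\begin{theorem}\label{real}
The parameter $\lambda$ extends to a homeomorphism between $\widehat{\mathbb{C}}$ and the
closure of $\mathcal{F}_g$ in $\widehat{\mathcal{M}}_g$. The value $0$ gives Wiman's curve
$w^2=u(u^{2g}+1)$, and the values $1,\infty$ give two nodal surfaces.

A surface in $\mathcal{F}_g$ has an anticonformal automorphism if and only if it is fixed by
$\lambda\mapsto\bar\lambda$, and then it has an anticonformal involution. These surfaces form
the three arcs $(-\infty,0)$, $(0,1)$, $(1,\infty)$, with $\lambda_g$ removed if $g=2,3,5$. For
every $g\geq2$ their closure in $\widehat{\mathcal{M}}_g$ is a Jordan curve.
\end{theorem}

\begin{proof}
The map $t^2\mapsto[X_t]$ is an injective morphism
$\mathbb{C}\smallsetminus\{1\}\to\mathcal{M}_g$. It extends to
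$\widehat{\mathbb{C}}\to\widehat{\mathcal{M}}_g$ because the target is projective. The value at
$1$ is the stable curve $w^2=u(u^g-1)^2$, which is irreducible with $g$ nodes.

To find the value at $\infty$, write $2t=s^g+s^{-g}$ and identify the sphere with the conic
$\xi\eta=s^2$ by $\xi=su$, $\eta=s/u$. The branch points are given by $\xi^g=1$, $\xi=\infty$,
$\eta^g=1$ and $\eta=\infty$. As $s\to0$ the conic becomes two lines with $g+1$ branch points
each. The limit therefore has two components of genus $\lfloor g/2\rfloor$, meeting once if $g$
is even and twice if $g$ is odd. The two nodal limits are different. So the extended map is
injective, and by compactness it is a homeomorphism onto its image, the closure of
$\mathcal{F}_g$.

The complex conjugate of $X_t$ is $X_{\bar t}$. By Theorem \ref{family}, $X_t$ has an
anticonformal automorphism exactly when $\lambda$ is real. For real $\lambda\neq0,1$, rescaling
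$u$ and $w$ gives the real equation $w^2=u(u^{2g}-2\lambda u^g+\lambda)$, on which conjugation
is an anticonformal involution. The closure of the set of these surfaces is the image of the
circle $\mathbb{R}\cup\{\infty\}$.
\end{proof}

\end{document}
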